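\documentclass[a4paper, 11pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{a4wide}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\begin{center}
{\Large\bfseries A Reflection Proof of Uniqueness for\\ Induced Spherical Magnetizations}
\\[3ex]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}\footnotesize
\textbf{Abstract.} Gerhards proved that a magnetization on the sphere which is induced by a known non-tangential field, and whose support is not the whole sphere, is determined by its exterior potential. We give a short proof. The Kelvin transform of the exterior potential, minus the interior potential, is the Poisson integral of the radial component of the magnetization. This takes two lines of algebra, and together with the identity theorem for harmonic functions it yields uniqueness. No decomposition of vector fields, singular integral, or distribution is needed. We also prove the accompanying characterization of silent magnetizations in full.

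\medskip
\textbf{Keywords.} Spherical magnetization, silent sources, Kelvin transform, Poisson integral
\end{quote}

\section{Introduction}

On a global scale, the magnetized crust of a planet is thin enough to be modeled by a vector field $m$ on the unit sphere $\Omega$. Its magnetic potential is
\begin{align}\label{eqn:pot}
 V(x)=\frac{1}{4\pi}\int_{\Omega}m(\eta)\cdot\frac{x-\eta}{|x-\eta|^3}\dd\omega(\eta),\qquad x\in\mathbb{R}^3\setminus\supp(m).
\end{align}
The values of $V$ outside the sphere do not determine $m$. Only one of the three parts in the Hardy-Hodge decomposition of $m$ is visible there \cite{gubbins11}, and invisible magnetizations exist even among the induced ones, $m=Qv$, with a given field $v$ and a scalar susceptibility $Q$ \cite{maushaak03}. Building on the planar theory of \cite{baratchart13}, Gerhards \cite[Thm.~3.2, Cor.~3.3]{gerhards16} showed that a gap in the support of $m$ restores uniqueness for induced magnetizations.

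The crux is that the radial component of $m$ vanishes if $\supp(m)\neq\Omega$ and $V\equiv0$ outside the sphere. In \cite{gerhards16}, this is derived from the Helmholtz and Hardy-Hodge decompositions, the operator $(-\Delta^*+\frac14)^{1/2}$, and a Cauchy problem for auxiliary harmonic functions in a cone. A version of the cone argument in terms of layer potentials appears in \cite{gerhards23}. A quicker start is to continue $V$ itself through the gap, so that it vanishes on both sides of the sphere. This step is standard (cf.\ \cite{baratchart17, baratchart20}), and we adopt it. One must then pass from $V$ back to $m$, for which the literature offers three routes. The first uses the Hardy-Hodge decomposition and the density of dipole kernels in the Hardy spaces \cite{baratchart17}. The second extends $V$ to a locally integrable function and establishes $\Delta V=\nabla\cdot(m\,\omega)$ in the sense of distributions \cite[Prop.~2.1, Thm.~2.2]{baratchart20}, after which the radial component can be isolated by test functions. The third uses singular integrals and jump relations for layer potentials with square-integrable densities \cite{baratchart21}. The last two routes apply to much more general sets than spheres.

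In this paper, we replace that passage by the identity
\begin{align}\label{eqn:refl}
 \frac{1}{|x|}V\left(\frac{x}{|x|^2}\right)-V(x)=\frac{1}{4\pi}\int_\Omega\frac{1-|x|^2}{|x-\eta|^3}\,\eta\cdot m(\eta)\dd\omega(\eta),\qquad 0<|x|<1,
\end{align}
which already holds for the integrands. If $V$ vanishes on both sides of the sphere, then so does the Poisson integral on the right, and hence the radial component of $m$. The algebra behind \eqref{eqn:refl} is Kelvin's method of images: it is the computation of the boundary gradient of Green's function for the ball. The Kelvin transform also occurs in \cite{baratchart17}, where it serves to exchange the two Hardy spaces. Our contribution is only the observation that, applied directly to $V$, it makes all of the above machinery unnecessary for the uniqueness theorem.

Section \ref{sec:notation} lists the textbook facts that we use, and Section \ref{sec:plate} recalls the planar model for \eqref{eqn:refl}. Section \ref{sec:rep} contains the proof of \eqref{eqn:refl} and the spherical harmonic coefficients of $V$. In Section \ref{sec:unique}, we prove Gerhards' theorem and its corollary, and we clarify the hypothesis on the inducing field.

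\subsection{Notations}\label{sec:notation}

We follow the notation of \cite{gerhards16}. Thus $\Omega^{int}=\{|x|<1\}$ and $\Omega^{ext}=\{|x|>1\}$, the letters $\xi,\eta,\zeta$ stand for unit vectors, and $\omega$ is the surface measure. The square-integrable scalar and vector fields on $\Omega$ form the spaces ${\rm L}^2(\Omega)$ and ${\rm l}^2(\Omega)$, with inner product $\langle\cdot,\cdot\rangle$. The support $\supp(m)$ is the smallest closed set outside which $m=0$ almost everywhere. Uniqueness rests on two classical facts \cite[Chs.~1 and 6]{axler01}.
\begin{itemize}
 \item[(F1)] A harmonic function on a connected open set that vanishes on a non-empty open subset vanishes identically.
 \item[(F2)] For $F\in{\rm L}^2(\Omega)$, the Poisson integral
 \[
  P[F](x)=\frac{1}{4\pi}\int_\Omega\frac{1-|x|^2}{|x-\eta|^3}F(\eta)\dd\omega(\eta),\qquad x\in\Omega^{int},
 \]
 satisfies $P[F](r\,\cdot)\to F$ in ${\rm L}^2(\Omega)$ as $r\to1-$.
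\end{itemize}
Spherical harmonics enter only in the assertions about the Hardy-Hodge components, which are defined through them. Let $Y_{n,k}$, $n\geq0$, $1\leq k\leq 2n+1$, be an orthonormal basis of ${\rm L}^2(\Omega)$ consisting of real spherical harmonics of degree $n$. Put $H^{int}_{n,k}(r\xi)=r^nY_{n,k}(\xi)$ and $H^{ext}_{n,k}(r\xi)=r^{-n-1}Y_{n,k}(\xi)$. We use Laplace's expansion \cite[Sect.~3.6]{jackson99}.
\begin{itemize}
 \item[(F3)] Locally uniformly on the set $\{(x,y):|y|<|x|\}$,
 \[
  \frac{1}{4\pi|x-y|}=\sum_{n=0}^\infty\frac{1}{2n+1}\sum_{k=1}^{2n+1}H^{ext}_{n,k}(x)H^{int}_{n,k}(y).
 \]
\end{itemize}

\subsection{The Thin-Plate Case}\label{sec:plate}

As motivation, consider a magnetization $m=(m_1,m_2,m_3)$ on the plane $x_3=0$. A point and its mirror image have the same distance to each point of the plane. The tangential components of $m$ therefore cancel in the difference
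\[
 V(x_1,x_2,x_3)-V(x_1,x_2,-x_3)=\frac{1}{2\pi}\int_{\mathbb{R}^2}\frac{x_3}{|x-(y,0)|^3}\,m_3(y)\dd y,\qquad x_3>0,
\]
and the Poisson integral of $m_3$ remains. This can also be read off from the representation of $V$ by Poisson and Riesz transforms in \cite{baratchart13}. On the sphere, inversion takes the place of the mirror.

\section{Spherical Representations}\label{sec:rep}

Throughout, $m\in{\rm l}^2(\Omega)$ and $V$ is given by \eqref{eqn:pot}. This section makes no assumption on $\supp(m)$.

\subsection{Poisson Representation}

\begin{lem}[Reflection Identity]\label{lem:refl}
Equation \eqref{eqn:refl} holds.
\end{lem}

\begin{proof}
Let $x^*=x/|x|^2$ and $\eta\in\Omega$. Then $|x|^2|x^*-\eta|^2=1-2x\cdot\eta+|x|^2=|x-\eta|^2$, so that
\[
 \frac{1}{|x|}\,\frac{x^*-\eta}{|x^*-\eta|^3}-\frac{x-\eta}{|x-\eta|^3}
 =\frac{(x-|x|^2\eta)-(x-\eta)}{|x-\eta|^3}
 =\frac{1-|x|^2}{|x-\eta|^3}\,\eta.
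\]
Take the scalar product with $m(\eta)/4\pi$ and integrate over $\Omega$.
\end{proof}

\subsection{Spherical Harmonic Representation}\label{sec:harm}

This subsection is needed only for parts (a) and (b) of Theorem \ref{thm:main}, which play no role in the proof of uniqueness. Its content is well known (cf.\ \cite{gerhards16, gubbins11}).

\begin{defi}[Hardy-Hodge Components]\label{def:hh}
The fields $\tilde m^{(1)}$ and $\tilde m^{(2)}$ are the orthogonal projections of $m$ in ${\rm l}^2(\Omega)$ onto the closed spans of the fields $\nabla H^{ext}_{n,k}|_\Omega$ and $\nabla H^{int}_{n,k}|_\Omega$, respectively. The remainder is $\tilde m^{(3)}=m-\tilde m^{(1)}-\tilde m^{(2)}$.
\end{defi}

These are the components that appear in \cite{gerhards16}. There, the two gradient families are normalized to the orthonormal vector spherical harmonics $\tilde y^{(1)}_{n,k}$ and $\tilde y^{(2)}_{n,k}$, and the projections are written as Fourier series or in operator form. We use nothing about them beyond Definition \ref{def:hh}.

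\begin{lem}\label{lem:coeff}
For all $n$ and $k$,
\begin{align}\label{eqn:coeff}
 (2n+1)\,\langle V(R\,\cdot),Y_{n,k}\rangle=
 \begin{cases}
  R^{-n-1}\,\langle m,\nabla H^{int}_{n,k}\rangle,&R>1,\\[0.5ex]
  R^{n}\,\langle m,\nabla H^{ext}_{n,k}\rangle,&0<R<1.
 \end{cases}
\end{align}
\end{lem}

\begin{proof}
By (F3) and the orthonormality of the $Y_{n,k}$,
\[
 \frac{2n+1}{4\pi}\int_\Omega\frac{Y_{n,k}(\xi)}{|R\xi-y|}\dd\omega(\xi)=
 \begin{cases}
  R^{-n-1}H^{int}_{n,k}(y),&|y|<R,\\[0.5ex]
  R^{n}H^{ext}_{n,k}(y),&|y|>R.
 \end{cases}
\]
Take the gradient in $y$ at $y=\eta\in\Omega$ and integrate against $m(\eta)$. Since $R\neq1$, the kernel is smooth, so we may differentiate under the integral and exchange the two integrations.
\end{proof}

\section{Uniqueness for Spherical Magnetizations}\label{sec:unique}

\begin{defi}
We call $m$ \emph{silent from outside} if $V\equiv0$ in $\Omega^{ext}$, and \emph{silent from inside} if $V\equiv0$ in $\Omega^{int}$. Two magnetizations are \emph{equivalent} from one of the two sides if their difference is silent from that side.
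\end{defi}

The next statement is \cite[Thm.~3.2]{gerhards16}. We have added to part (c) the conclusion on the radial component, which is obtained there in the course of the proof. The set $\Gamma$ need not be a region.

\begin{thm}\label{thm:main}
Every $m\in{\rm l}^2(\Omega)$ has the following properties.
\begin{itemize}
 \item[(a)] It is equivalent to $\tilde m^{(2)}$ from outside and to $\tilde m^{(1)}$ from inside.
 \item[(b)] It is silent from outside exactly when $\tilde m^{(2)}=0$, and silent from inside exactly when $\tilde m^{(1)}=0$.
 \item[(c)] Suppose that $\supp(m)\subset\Gamma$ for some set $\Gamma\subsetneq\Omega$. Then $m$ is silent from outside exactly when it is silent from inside, and in that case $\xi\cdot m(\xi)=0$ for almost all $\xi\in\Omega$.
\end{itemize}
\end{thm}

\begin{proof}
We begin with (c). Differentiation under the integral in \eqref{eqn:pot} shows that $V$ is harmonic in the open set $\mathbb{R}^3\setminus\supp(m)$. This set is connected, because every point of the non-empty set $\Omega\setminus\supp(m)$ is joined radially to both $\Omega^{int}$ and $\Omega^{ext}$. By (F1), if $V$ vanishes on one side of the sphere, it vanishes on both. Lemma \ref{lem:refl} then gives $P[F]\equiv0$ in $\Omega^{int}\setminus\{0\}$ for $F(\xi)=\xi\cdot m(\xi)$, and $F=0$ by (F2).

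For (b), recall that the $Y_{n,k}$ form a basis. Hence $V\equiv0$ in $\Omega^{ext}$ exactly when the left side of \eqref{eqn:coeff} vanishes for all $n$, $k$, and $R>1$. This means that $m$ is orthogonal to all $\nabla H^{int}_{n,k}$, that is, $\tilde m^{(2)}=0$. The case $0<R<1$ gives the second assertion in the same way, since $V$ is continuous at the origin.

Part (a) follows by applying (b) to $m-\tilde m^{(2)}$ and to $m-\tilde m^{(1)}$.
\end{proof}

We call a field $v$ \emph{non-tangential} on $\Gamma$ if $\xi\cdot v(\xi)\neq0$ at almost every $\xi\in\Gamma$ where $v(\xi)\neq0$. Remark \ref{rem:nontang} explains this choice.

\begin{cor}[Uniqueness of Induced Magnetizations]\label{cor:main}
Let $\Gamma\subsetneq\Omega$, and let $v\in{\rm l}^\infty(\Omega)$ be non-tangential on $\Gamma$. Suppose that $Q,\mathsf{Q}\in{\rm L}^2(\Omega)$ and that $m=Qv$ and $\mathsf{m}=\mathsf{Q}v$ are supported in $\Gamma$. If $m$ and $\mathsf{m}$ are equivalent from outside, or from inside, then $m=\mathsf{m}$.
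\end{cor}

\begin{proof}
Theorem \ref{thm:main}(c), applied to $m-\mathsf{m}$, gives $(Q(\xi)-\mathsf{Q}(\xi))\,\xi\cdot v(\xi)=0$ almost everywhere. Hence $(Q-\mathsf{Q})v=0$ almost everywhere in $\Gamma$. Outside $\Gamma$, both magnetizations vanish.
\end{proof}

\begin{rem}\label{rem:nontang}
A parenthesis before \cite[Cor.~3.3]{gerhards16} describes non-tangential fields by the condition $\xi\cdot v(\xi)\neq0$ for \emph{some} $\xi$. If $v$ is real-analytic on $\Omega$, as a core field is, this implies our condition, because the zero set of a non-trivial real-analytic function has measure zero. For general $v$, the argument in \cite{gerhards16} also requires the almost-everywhere condition, and the corollary is false under the weaker one. To see this, let
\[
 \zeta=(0,0,1),\qquad v(\xi)=\xi\wedge\zeta+\max(\xi\cdot\zeta,0)\,\xi,\qquad \Gamma=\{\xi\in\Omega:\xi\cdot\zeta<\tfrac12\},
\]
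where $\wedge$ is the vector product, and let $Q$ be the indicator function of $\{\xi\cdot\zeta\leq0\}$. Then $\xi\cdot v(\xi)>0$ on the open upper hemisphere. The non-zero magnetization $m(\xi)=Q(\xi)v(\xi)=Q(\xi)\,\xi\wedge\zeta$ is supported in $\Gamma$, and its potential is
\[
 V(x)=\frac{1}{4\pi}\int_\Omega Q(\eta)\,\frac{\eta\cdot(\zeta\wedge x)}{|x-\eta|^3}\dd\omega(\eta)=0.
\]
Indeed, the integrand is odd under reflection of $\eta$ in a plane containing $0$, $\zeta$, and $x$.
\end{rem}

\begin{rem}
The proofs of Lemma \ref{lem:refl} and Theorem \ref{thm:main}(c) remain valid when $m\dd\omega$ is replaced by any finite $\mathbb{R}^3$-valued measure on $\Omega$. One only replaces (F2) by the weak-$*$ convergence of $P[\mu](r\,\cdot)\dd\omega$ to $\mu$, which holds for every finite signed measure $\mu$ \cite[Ch.~6]{axler01}.
\end{rem}

\section{Conclusion}

Uniqueness for induced spherical magnetizations follows in two steps. A gap in the support lets the exterior potential determine the interior one, and the two potentials together give the Poisson integral of the radial component by \eqref{eqn:refl}. The Hardy-Hodge decomposition describes what is visible of a general magnetization, but uniqueness does not depend on it.

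\begin{thebibliography}{10}\small

\bibitem{axler01}
S.~Axler, P.~Bourdon, and W.~Ramey.
\emph{Harmonic Function Theory}. 2nd edition, Springer, 2001.

\bibitem{baratchart17}
L.~Baratchart and C.~Gerhards.
On the recovery of core and crustal components of geomagnetic potential fields.
\emph{SIAM J. Appl. Math.} 77, 2017. arXiv:1703.10920.

\bibitem{baratchart21}
L.~Baratchart, C.~Gerhards, and A.~Kegeles.
Decomposition of $L^2$-vector fields on Lipschitz surfaces: characterization via null-spaces of the scalar potential.
\emph{SIAM J. Math. Anal.} 53, 2021. arXiv:2009.05337.

\bibitem{baratchart13}
L.~Baratchart, D.~P.~Hardin, E.~A.~Lima, E.~B.~Saff, and B.~P.~Weiss.
Characterizing kernels of operators related to thin-plate magnetizations via generalizations of Hodge decompositions.
\emph{Inverse Problems} 29:015004, 2013.

\bibitem{baratchart20}
L.~Baratchart, C.~Villalobos Guill\'en, D.~P.~Hardin, M.~C.~Northington, and E.~B.~Saff.
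Inverse potential problems for divergence of measures with total variation regularization.
\emph{Found. Comput. Math.} 20, 2020. Cited according to arXiv:1809.08334.

\bibitem{gerhards16}
C.~Gerhards.
On the unique reconstruction of induced spherical magnetizations.
\emph{Inverse Problems} 32:015002, 2016. Cited according to arXiv:1507.07570.

\bibitem{gerhards23}
C.~Gerhards, X.~Huang, and A.~Kegeles.
Relation between Hardy components for locally supported vector fields on the sphere.
\emph{J. Math. Anal. Appl.} 517, 2023. arXiv:2205.07659.

\bibitem{gubbins11}
D.~Gubbins, D.~Ivers, S.~M.~Masterton, and D.~E.~Winch.
Analysis of lithospheric magnetization in vector spherical harmonics.
\emph{Geophys. J. Int.} 187:99--117, 2011.

\bibitem{jackson99}
J.~D.~Jackson.
\emph{Classical Electrodynamics}. 3rd edition, Wiley, 1999.

\bibitem{maushaak03}
S.~Maus and V.~Haak.
Magnetic field annihilators: invisible magnetization at the magnetic equator.
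\emph{Geophys. J. Int.} 155:509--513, 2003.

\end{thebibliography}

\end{document}
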